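# A short proof that tâtonnement converges in homothetic Fisher markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goktas, Zhao and Greenwald state that entropic tâtonnement converges at rate $O((1+\varepsilon^2)/T)$ in homothetic Fisher markets whose Hicksian price elasticities are bounded by $\varepsilon$. We give a self-contained proof of about one page, with linear instead of quadratic dependence on $\varepsilon$.

Their explicit constant needs a correction. Its derivation drops a factor $m$, the number of goods, and we give a market in which the process cycles at the printed step size. We prove the theorem with the printed constant in a class containing every market where the faulty estimate is valid. In all remaining markets we prove it with a corrected constant, whose linear dependence on $m$ cannot be improved. We also cover markets, such as CES markets, where the printed constant is infinite.

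## 1. Setting and results

### 1.1 The model

There are $m$ goods in unit supply and finitely many buyers, with budgets $b_i>0$ that sum to 1. Each utility $u_i:\mathbb R^m_+\to\mathbb R_+$ is continuous, homogeneous of degree one, and not identically zero. It need not be concave. Inequalities between vectors are coordinatewise.

The cost of one unit of utility at prices $p\ge0$ is
$$e_i(p)=\inf\{p\cdot y: u_i(y)\ge1\}.$$
This function is concave, nondecreasing, homogeneous of degree one, and positive for $p>0$. As in [GZG], we assume that for $p>0$ the minimizer $h_i(p)$, the *Hicksian demand*, is unique and differentiable in $p$. Minimality gives
$$h_i(r)\cdot(r-p)\le e_i(r)-e_i(p)\le h_i(p)\cdot(r-p)\qquad(p,r>0),\tag{1}$$
so $\nabla e_i=h_i$ (Shephard's lemma).

By homogeneity, buyer $i$ obtains utility $v_i(p)=b_i/e_i(p)$ and buys the bundle $v_i(p)h_i(p)$. Total demand and excess demand are
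$$d(p)=\sum_i v_i(p)h_i(p),\qquad z(p)=d(p)-\mathbf 1 .$$
The potential
$$\varphi(p)=\sum_jp_j-\sum_ib_i\log e_i(p)$$
is convex on $\mathbb R^m_+$, with values in $(-\infty,\infty]$, and $\nabla\varphi=-z$ for $p>0$. Equilibrium prices $p^*$ minimize $\varphi$ [CCD, GVG].

*Entropic tâtonnement* starts from any $p^0>0$ and sets
$$p_j^{t+1}=p_j^t\exp\big(z_j(p^t)/\gamma\big).\tag{2}$$
We write $\mathrm{KL}(q,p)=\sum_j\big(q_j\log(q_j/p_j)-q_j+p_j\big)$, with $0\log0=0$. Every summand is nonnegative.

The *elasticity matrix* $E_i(p)$ has $(j,k)$ entry $p_k\,\partial_kh_{ij}(p)/h_{ij}(p)$. If $h_{ij}(p)=0$, then $p$ minimizes $h_{ij}$, so $\nabla h_{ij}(p)=0$, and we take row $j$ to be zero. Define

- $\varepsilon=\sup_{i,j,k,p}|E_i(p)_{jk}|$;
- $H_{ij}=\sup_p h_{ij}(p)$;
- $\ell_i=\inf\{h_{ik}(p): 1\le k\le m,\ h_{ik}(p)>0\}$.

Here $p$ ranges over positive prices. In [GZG] it ranges over the closed simplex. Since $h_i$ is homogeneous of degree zero, that can only increase $\varepsilon$, $H_{ij}$ and $1/\ell_i$. Our convergence results therefore hold under either convention.

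### 1.2 Previous results

Cheung, Cole and Devanur [CCD] identified (2) with mirror descent. They proved an $O(1/T)$ rate for Leontief markets and linear convergence for complementary CES markets. Cheung [C] treated nested CES markets. Avigdor-Elgrabli, Rabani and Yadgar [ARY] treated nested CES–Leontief markets under a linearized update.

For general homothetic markets, the main theorem of Goktas, Zhao and Greenwald [GZG] asserts that
$$\varphi(p^T)-\varphi(p^*)\le\frac{\gamma\,\mathrm{KL}(p^*,p^0)}{T}\qquad(T\ge1)\tag{3}$$
when $\gamma$ equals
$$\Gamma=(1+D_0)\Big(6+\frac{85\varepsilon}{12}+\frac{25\varepsilon^2}{72}\Big),\qquad
D_0=\max_j\sum_i\Big(v_i(p^0)H_{ij}+\frac{2H_{ij}^2}{\ell_i^2}\Big).$$
The statement has content only when $\Gamma$ is finite, that is, when
$$\varepsilon<\infty,\qquad H_{ij}<\infty,\qquad \ell_i>0\qquad\text{for all }i,j.\tag{4}$$

Theirs is the only argument we know at this level of generality. It expands each $e_i$ to second order and bounds the remainder, its square and the cross terms. It then converts these quadratic bounds into KL bounds and invokes a mirror descent theorem. This takes more than a dozen lemmas.

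One step is incorrect. The lemma bounding the Taylor remainder, in the section "Market Parameters" of the arXiv version, applies AM–GM and then bounds a sum $\sum_{j,k}\frac12(a_j+a_k)$ by $\sum_ja_j$. That sum equals $m\sum_ja_j$.

### 1.3 What is new

Let $\lambda$ be the supremum, over $i$ and $p>0$, of the spectral radius of $E_i(p)$. A spectral radius is at most the largest absolute row sum, so
$$\lambda\le m\varepsilon .$$

**Theorem 1.** *Assume (4), and put*
$$V_i=\max\{v_i(p^0),\,2/\ell_i\},\qquad D=\max_j\sum_iV_iH_{ij}.$$
*For every $\gamma\ge(1+\lambda)D$, the iterates (2) satisfy*
$$\varphi(p^T)-\varphi(q)\le\frac{\gamma\,\mathrm{KL}(q,p^0)}{T}\qquad\text{for all }q\ge0\text{ and }T\ge1.$$

**Corollary 2.** *Assume (4).*

*(a) In every market, (3) holds with $\gamma=(1+m\varepsilon)D_0$.*

*(b) If $\lambda\le9\varepsilon$, then (3) holds with the printed constant $\gamma=\Gamma$. This includes all markets with at most nine goods, and all markets whose Hicksian cross-price elasticities are nonnegative.*

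Part (a) gives the rate claimed in [GZG], improved to $O((1+\varepsilon)/T)$, with implied constant $mD_0\,\mathrm{KL}(p^*,p^0)$. The faulty estimate, applied to small price changes in all directions, amounts to $\lambda\le5\varepsilon/3$. So part (b) contains every market in which that estimate is valid.

We do not prove (3) with $\gamma=\Gamma$ in all markets, because that statement is false. Section 3 gives a counterexample and shows that the factor $m$ in (a) is necessary. Section 4 removes the conditions on $H_{ij}$ and $\ell_i$. Neither section is used in the proof of Theorem 1.

**Method and credit.** The simplification comes from comparing the Hessians of $\varphi$ and KL directly, on a convex set that the process never leaves. No Taylor remainder has to be estimated.

The telescoping argument is that of Birnbaum, Devanur and Xiao [BDX]. Verifying its hypothesis by comparing Hessians is the relative smoothness method of [BBT, LFN]. Chu and Li [CL] use Hessian bounds of the same shape as our Lemma 1 to analyze a different iteration, including in CES markets. The case distinction in Lemma 3 comes from [CCD] and [GZG]. We prove all of these steps below.

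## 2. Proof of Theorem 1 and Corollary 2

Write $p^+$ for the result of applying one step of (2) to $p$.

**Lemma 1 (curvature).** *For $p>0$ and $w\in\mathbb R^m$,*
$$w^\top\nabla^2\varphi(p)\,w\le(1+\lambda)\sum_j d_j(p)\frac{w_j^2}{p_j}.$$

*Proof.* Fix a buyer and drop the index $i$. Put $S=\nabla^2e(p)$ and $W=\operatorname{diag}(h_j/p_j)$. The buyer's term $-b\log e$ contributes
$$v\,\Big(\frac{(h\cdot w)^2}{e}-w^\top Sw\Big)$$
to the left side. Since $e=h\cdot p$, Cauchy–Schwarz gives $(h\cdot w)^2/e\le w^\top Ww$.

If $h_j=0$, then row and column $j$ of the symmetric matrix $S$ vanish, so we may delete such coordinates. The matrix $E=\operatorname{diag}(h)^{-1}S\operatorname{diag}(p)$ is then similar to $W^{-1}S$, and hence to the symmetric matrix $W^{-1/2}SW^{-1/2}$. Therefore $|w^\top Sw|\le\lambda\,w^\top Ww$.

The contribution is thus at most $(1+\lambda)\sum_jvh_jw_j^2/p_j$. Sum over the buyers. ∎

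**Lemma 2 (one step).** *Suppose that $(1+\lambda)d_j(r)\le\gamma$ for all $j$ and all $r$ on the segment from $p$ to $p^+$. Then, for every $q\ge0$,*
$$\varphi(p^+)-\varphi(q)\le\gamma\,\mathrm{KL}(q,p)-\gamma\,\mathrm{KL}(q,p^+).\tag{5}$$
*In particular, taking $q=p$ gives $\varphi(p^+)\le\varphi(p)$.*

*Proof.* Let $z=z(p)$. The Hessian of $r\mapsto\mathrm{KL}(r,p)$ is $\operatorname{diag}(1/r_j)$. By Lemma 1, the function $r\mapsto\gamma\,\mathrm{KL}(r,p)-\varphi(r)$ is convex on the segment. It lies above its tangent at $p$, so
$$\varphi(p^+)\le\varphi(p)-z\cdot(p^+-p)+\gamma\,\mathrm{KL}(p^+,p).$$
Convexity of $\varphi$ gives $\varphi(q)\ge\varphi(p)-z\cdot(q-p)$. Subtract, and substitute $z_j=\gamma\log(p_j^+/p_j)$:
$$\varphi(p^+)-\varphi(q)\le z\cdot(q-p^+)+\gamma\,\mathrm{KL}(p^+,p)
=\gamma\sum_j\Big(q_j\log\frac{p_j^+}{p_j}-p_j^++p_j\Big).$$
This is the right side of (5). ∎

**Lemma 3 (an invariant set).** *Under the hypotheses of Theorem 1, if $v_i(p)\le V_i$ then $v_i(p^+)\le V_i$.*

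*Proof.* Some $j$ has $H_{ij}\ge\ell_i$, so $\gamma\ge D\ge2$.

Suppose first that $v_i(p)\le1/\ell_i$. Since $z\ge-\mathbf 1$, we have $p^+\ge p/2$. Hence $v_i(p^+)\le2v_i(p)\le V_i$.

Now suppose that $v_i(p)>1/\ell_i$. Each $h_{ij}$ is continuous with values in $\{0\}\cup[\ell_i,\infty)$, so it is either identically zero or always at least $\ell_i$. In the second case $d_j(p)\ge v_i(p)\ell_i>1$, so $p_j^+>p_j$. By (1),
$$e_i(p^+)-e_i(p)\ge h_i(p^+)\cdot(p^+-p)\ge0 .$$
Hence $v_i(p^+)\le v_i(p)\le V_i$. ∎

**Proof of Theorem 1.** The set
$$K=\{p>0: v_i(p)\le V_i\text{ for all }i\}=\{p>0: e_i(p)\ge b_i/V_i\text{ for all }i\}$$
is convex, because each $e_i$ is concave. It contains $p^0$, and so by Lemma 3 it contains every iterate. On $K$ we have $d_j\le\sum_iV_iH_{ij}\le D$, so Lemma 2 applies at every step. Thus $\varphi(p^t)$ is nonincreasing, and summing (5) gives
$$T\big(\varphi(p^T)-\varphi(q)\big)\le\sum_{t=1}^T\big(\varphi(p^t)-\varphi(q)\big)\le\gamma\,\mathrm{KL}(q,p^0).\qquad∎$$

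**Proof of Corollary 2.** Each ratio $H_{ij}/\ell_i$ is either zero or at least one, so it is at most its square. Hence $D\le D_0$, and (a) follows from $\lambda\le m\varepsilon$.

For (b), observe that
$$6+\frac{85\varepsilon}{12}+\frac{25\varepsilon^2}{72}-(1+9\varepsilon)=\frac{25\varepsilon^2-138\varepsilon+360}{72}>0,$$
since the discriminant is negative. So $\lambda\le9\varepsilon$ implies $\Gamma\ge(1+\lambda)D$.

If $m\le9$, then $\lambda\le9\varepsilon$. Finally, each row of $E_i(p)$ sums to zero, by Euler's identity for the degree-zero function $h_{ij}$. If the off-diagonal entries are nonnegative, each absolute row sum is twice the absolute value of the diagonal entry, so $\lambda\le2\varepsilon$. ∎

## 3. The correction is necessary

**Proposition 3.** *For every even $m$ there is a market with $m$ goods and one buyer, whose utility is concave and nondecreasing, with $\varepsilon\le1$ and $2/3\le h_j\le4/3$ for all $j$. It has the equilibrium $p^*=\mathbf 1/m$ and the following properties.*

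*(a) For every $0<\gamma\le m/10$ there is a $p^0$, with $v(p^0)\le3/2$, from which (2) alternates between two price vectors that do not minimize $\varphi$.*

*(b) If $m\ge1500$, there is a $p^0$ from which this happens with $\gamma=\Gamma$. So (3) fails for the printed constant.*

*(c) If $m\ge20000$, then for every $\gamma>0$ there are $p^0$ and $T$ with $\varphi(p^T)-\varphi(p^*)>\Gamma\,\mathrm{KL}(p^*,p^0)/T$. So no other fixed step size achieves the printed bound from all starting points.*

In this market $v(p^0)\le3/2$ implies $D\le4$, so Theorem 1 gives convergence for $\gamma\ge4(m+1)$. By (a), this is optimal up to an absolute constant.

*Proof.* **The market.** Fix $\sigma\in\{-1,1\}^m$ with $\sum_j\sigma_j=0$, and write $\bar p=\frac1m\sum_jp_j$. Define a norm $N$ and a symmetric matrix $Q$ by
$$N(p)^2=p^\top Qp=(\sigma\cdot p)^2+\sum_j(p_j-\bar p)^2+\bar p^{\,2}.$$
Put
$$e(p)=\sum_jp_j-\tfrac15N(p),\qquad h=\nabla e.$$
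The function $e$ is concave and homogeneous of degree one.

We have $Q_{jj}=2-1/m+1/m^2\le2$. Since $\nabla N=Qp/N$, Cauchy–Schwarz gives $|\partial_jN|\le\sqrt2$. Hence $2/3\le h_j\le4/3$.

The Hessian $\nabla^2N=(Q-\nabla N\,\nabla N^\top)/N$ is positive semidefinite, and its diagonal entries are at most $2/N$. So all its entries are at most $2/N$ in absolute value. Also $p_k=(p_k-\bar p)+\bar p\le\sqrt2\,N(p)$. Therefore
$$p_k|\partial_kh_j|\le\frac{2\sqrt2}{5}<\frac23\le h_j,$$
so all elasticities of $h$ are at most 1 in absolute value.

On the unit simplex $\Delta$ we have $e(q)=q\cdot h(q)\ge2/3$. Give the buyer budget 1 and utility
$$u(y)=\min_{q\in\Delta}\frac{q\cdot y}{e(q)} .$$
This utility is continuous, concave, nondecreasing and homogeneous. Moreover, $u(y)\ge1$ exactly when $q\cdot y\ge e(q)$ for all $q\ge0$.

For $p>0$, the bundle $h(p)$ satisfies these constraints by concavity and homogeneity of $e$, and it costs exactly $e(p)$. So $e$ is the expenditure function. If $y$ is any cheapest bundle, then $q\mapsto q\cdot y-e(q)$ has an interior minimum at $p$, which forces $y=h(p)$. So $h$ is the Hicksian demand.

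Whenever $v(p^0)\le3/2$, we have $D_0\le2+8=10$, and so
$$6\le\Gamma\le11\Big(6+\frac{85}{12}+\frac{25}{72}\Big)<150.\tag{6}$$

**The cycle.** Consider $p=\frac am(\mathbf 1+s\sigma)$ with $a>0$ and $|s|<1$. From $Q\mathbf 1=\mathbf 1/m$ and $Q\sigma=(m+1)\sigma$ we get
$$h(p)=\alpha\mathbf 1-\beta\sigma,\qquad e(p)=a(\alpha-s\beta),$$
where
$$\nu=\sqrt{1+m(m+1)s^2},\qquad\alpha=1-\frac1{5m\nu},\qquad\beta=\frac{(m+1)s}{5\nu}.$$
Let $P(s)$ be the price vector obtained by choosing $a=\alpha/(\alpha-s\beta)$. Then
$$v(P(s))=1/\alpha\le3/2,\qquad z(P(s))=-(\beta/\alpha)\,\sigma .$$
Thus $P(0)=\mathbf 1/m$ is an equilibrium. For $s\ne0$ the gradient of $\varphi$ at $P(s)$ is nonzero, so $P(s)$ is not a minimizer.

The quantities $a$ and $\alpha$ are even in $s$, and $\beta$ is odd. So for $0<s<1$, the update (2) exchanges $P(s)$ and $P(-s)$ exactly when $(1+s)\exp(-\beta/(\alpha\gamma))=1-s$, that is, when
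$$\gamma=G(s):=\frac{\beta}{\alpha\log\frac{1+s}{1-s}} .$$
The function $G$ is continuous on $(0,1)$, and
$$\lim_{s\to0}G(s)=\frac{m+1}{10\,(1-1/(5m))}>\frac m{10},\qquad\lim_{s\to1}G(s)=0 .$$
The intermediate value theorem gives (a).

For (b), the value of $\Gamma$ at $p^0=P(s)$ is continuous in $s$ and satisfies (6). Apply the intermediate value theorem to $G-\Gamma$.

For (c), part (a) handles $\gamma\le2000$. If $\gamma>2000$, start at $p^0=2p^*$. The iterates have the form $a_tp^*$, and $z\ge-\mathbf 1$ gives $a_{500}\ge2\exp(-1/4)>1.55$. Hence
$$\varphi(p^{500})-\varphi(p^*)=a_{500}-1-\log a_{500}>0.1 .$$
By (6), however, $\Gamma\,\mathrm{KL}(p^*,p^0)/500<150(1-\log2)/500<0.1$. ∎

**Remark (zero prices).** The bounds on $h$ and its elasticities hold on the closed simplex. As with any nondecreasing utility, free goods can be added to $h(p)$ when some prices vanish. To make the Hicksian demand unique there too, replace $\Delta$ in the definition of $u$ by
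$$\{q\in\mathbb R^m:\textstyle\sum_jq_j=1,\ N(q)\le2\},$$
and take the positive part of $u$. This compact set contains $\Delta$ in its relative interior, and $e\ge3/5$ on it. The new utility is continuous and homogeneous. The same argument shows that its unique Hicksian demand is $h(p)$ for every $p\in\Delta$. So the counterexample does not depend on conventions about zero prices.

## 4. Markets where the printed constant is infinite

Consider a CES buyer who values at least two goods and has a finite positive elasticity of substitution. This buyer has $\varepsilon<\infty$, but the positive Hicksian demands are unbounded or come arbitrarily close to zero. So (4) fails and $\Gamma=\infty$. Lemmas 1 and 2 still give an $O(1/T)$ rate.

**Theorem 4.** *Assume only that $\varepsilon<\infty$, and let $L=2(1+m\varepsilon)$.*

*(a) Suppose that $\varphi$ has a minimizer $p^*>0$. Then (3) holds for every fixed $\gamma\ge LM$, where*
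$$M=\max_j\frac1{p_j^*}\exp\Big(1+\frac{\mathrm{KL}(p^*,p^0)}{p_j^*}\Big).$$

*(b) In any market, run step $t$ of (2) with $\gamma_t=L\max\{1,\|d(p^t)\|_\infty\}$. Let $C=\sum_j\max\{0,\log(1/p_j^0)\}$. Then, for all $q\ge0$ and $T\ge\max\{1,2LC\}$,*
$$\varphi(p^T)-\varphi(q)\le\frac{2L(m+1)\,\mathrm{KL}(q,p^0)}{T}.$$

Demand-dependent step sizes appear in [CCD]. Bounding accumulated excess demand by the change in log prices, as we do in (b), is the usual multiplicative weights argument; see [ARY].

*Proof.* We first show that (5) holds whenever
$$\gamma\ge L\max\{1,\|d(p)\|_\infty\}.\tag{7}$$
Under (7), every $r$ on the segment from $p$ to $p^+$ satisfies $|\log(r_k/p_k)|\le1/L$ for all $k$. Hence $v_i(r)\le\exp(1/L)\,v_i(p)$.

Now change the prices one at a time, using $|\partial h_{ij}/\partial\log p_k|\le\varepsilon h_{ij}$. This gives $h_{ij}(r)\le\exp(m\varepsilon/L)\,h_{ij}(p)$. Therefore $d_j(r)\le\exp(1/2)\,d_j(p)\le2d_j(p)$. It follows that $(1+\lambda)d_j(r)\le Ld_j(p)\le\gamma$, and Lemma 2 applies.

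Both parts also use $p_jd_j(p)\le1$, which holds because total spending is 1.

(a) Since $d(p^*)=\mathbf 1$, we have $p^*\le\mathbf 1$, and so $M\ge1$. Suppose that $\mathrm{KL}(p^*,p)\le\mathrm{KL}(p^*,p^0)$. Keeping only the $j$th summand on the left gives
$$p_j^*\log(p_j^*/p_j)-p_j^*\le\mathrm{KL}(p^*,p^0).$$
Hence $d_j(p)\le1/p_j\le M$, and (7) holds. Inequality (5) with $q=p^*$ then gives $\mathrm{KL}(p^*,p^+)\le\mathrm{KL}(p^*,p)$. By induction, (5) holds at every step. Sum it as in Theorem 1.

(b) Put $A_T=\sum_{t<T}1/\gamma_t$. Divide (5) by $\gamma_t$, sum, and use that $\varphi(p^t)$ is nonincreasing:
$$A_T\big(\varphi(p^T)-\varphi(q)\big)\le\mathrm{KL}(q,p^0).$$
It remains to bound $A_T$ from below.

The price of good $j$ rises only if $d_j>1$. In that case $z_j/\gamma_t\le1-1/d_j\le\log d_j$, so $p_j^+\le p_jd_j\le1$. Hence $p_j^T\le\max\{1,p_j^0\}$.

Finally, $\gamma_t/L\le1+\sum_jd_j(p^t)=m+1+\sum_jz_j(p^t)$. Divide by $\gamma_t$ and sum:
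$$\frac TL\le(m+1)A_T+\sum_j\log\frac{p_j^T}{p_j^0}\le(m+1)A_T+C .$$
For $T\ge2LC$ this gives $A_T\ge T/(2L(m+1))$. ∎

## References

[ARY] N. Avigdor-Elgrabli, Y. Rabani and G. Yadgar. Convergence of tâtonnement in Fisher markets. arXiv:1401.6637, 2014.

[BBT] H. H. Bauschke, J. Bolte and M. Teboulle. A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications. *Mathematics of Operations Research* 42, 2017.

[BDX] B. Birnbaum, N. R. Devanur and L. Xiao. Distributed algorithms via gradient descent for Fisher markets. *Proc. ACM EC*, 2011.

[C] Y. K. Cheung. *Analyzing Tatonnement Dynamics in Economic Markets.* PhD thesis, New York University, 2014.

[CCD] Y. K. Cheung, R. Cole and N. R. Devanur. Tatonnement beyond gross substitutes? Gradient descent to the rescue. *Proc. ACM STOC*, 2013.

[CL] C.-N. Chu and Y.-H. Li. Multiplicative gradient method for log-homogeneous optimization: a unified mirror-descent framework. arXiv:2610.16335, 2026.

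[GVG] D. Goktas, E. Areyan Viqueira and A. Greenwald. A consumer-theoretic characterization of Fisher market equilibria. *Proc. WINE*, 2021. arXiv:2107.08153.

[GZG] D. Goktas, J. Zhao and A. Greenwald. Tâtonnement in homothetic Fisher markets. *Proc. ACM EC*, 2023. arXiv:2306.04890. We quote the arXiv version.

[LFN] H. Lu, R. M. Freund and Y. Nesterov. Relatively smooth convex optimization by first-order methods, and applications. *SIAM Journal on Optimization* 28, 2018.
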